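\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\scF{\mathscr{F}}
\newcommand\scS{\mathscr{S}}
\newcommand\rD{\mathrm{D}}
\newcommand\rH{\mathrm{H}}
\newcommand\CH{\mathrm{CH}}
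\newcommand\DB{\mathrm{DB}}
\newcommand\cl{\mathrm{cl}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\red{\mathrm{red}}
\newcommand\MM{\overline{\mathsf{M}}}

\begin{document}

\title{Codimension two cycles on the universal K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Franchetta conjecture (GFC) of O'Grady predicts that the Beauville--Voisin class spans the zero-cycles on the generic polarized K3 surface. It is known in Betti and Deligne--Beilinson cohomology for every genus, and in Chow groups for finitely many. We prove that, in every genus, it holds in the Chow ring after intersecting once with an ample divisor on a smooth projective model of the universal surface with level structure. This reduces GFC to the hard Lefschetz conjecture for codimension two cycles, which remains open. For an arbitrary K3 fibration, we show that the Hodge class annihilates the kernel of the Deligne--Beilinson cycle class map in codimension two, up to cycles from the base. The proofs rest on expressing the Hodge class through divisors swept out by rational curves.
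\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$, and Chow groups have rational coefficients. Beauville and Voisin \cite{BV} found that all points lying on rational curves of a projective K3 surface $S$ have one and the same class $c_S\in\CH_0(S)$. Products of divisors are multiples of $c_S$, and $c_2(T_S)=24c_S$. O'Grady \cite{OG} asked whether this is the only zero-cycle defined uniformly in moduli. For $g\geq 3$, let
$$\pi:\scS_g^\circ\to\scF_g^\circ$$
be the universal primitively polarized K3 surface of genus $g$ over the locus without nontrivial automorphisms. Write $\cT_\pi$ for its relative tangent bundle.

\begin{conjecture}[Generalized Franchetta conjecture]\label{GFC}
Every $\alpha\in\CH^2(\scS_g^\circ)$ agrees with a rational multiple of $c_2(\cT_\pi)$ on the generic fiber of $\pi$.
\end{conjecture}

This is known for $g\leq 16$ and for $g=18,20,21,22$; see \cite{PSY,FL,Lu1,Lu2,Meng,Quiver}. In all these cases $\scS_g^\circ$ is rationally connected, which is a sufficient condition by a theorem of Lu \cite{Lu2}. The condition fails for $g>62$, where the moduli space is of general type \cite{GHS1}. For arbitrary $g$, Beauville \cite{Be} proved the analogous statement over one hypersurface of the moduli space. Bergeron and Li \cite{BL} proved the conjecture in Betti cohomology, and Li and Zhang \cite{LZ} proved it in Deligne--Beilinson (DB) cohomology.

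What is left is therefore a question about the group
$$T(Y)=\ker\big(\cl_\DB:\CH^2(Y)\to\rH^4_\DB(Y,\QQ(2))\big)$$
of a smooth projective variety $Y$. For a surface this is the Albanese kernel. Our main result describes it for the universal K3 surface by an equation in the Chow ring.

\begin{theorem}\label{main}
Let $g\geq3$. There are a smooth projective model $f:Y\to B$ of a finite base change of $\pi$, with $\dim Y=21$, and an ample class $h\in\CH^1(Y)$ with the following properties.
\begin{enumerate}
\item For every $\alpha\in\CH^2(\scS_g^\circ)$ there are $t\in\QQ$ and $z\in\CH^2(Y)$ such that $z$ agrees with $\alpha-tc_2(\cT_\pi)$ on the generic fiber of $f$ and
$$h\cdot z=0\quad\text{in }\CH^3(Y).$$
\item $T(Y)=\ker\big(h:\CH^2(Y)\to\CH^3(Y)\big)+f^*T(B)$.
\item The map $f_*:\CH_0(Y)\to\CH_0(B)$ is injective on $h\cdot\CH_1(Y)$.
\end{enumerate}
\end{theorem}

The base change consists in adding a level structure. Part (3) is an analogue, for the total space, of the Beauville--Voisin theorem on products of divisors.

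The hard Lefschetz conjecture for Chow groups \cite{Fu} asserts that $h^{n-2p}$ is injective on $\CH^p$ of a smooth projective $n$-fold, for $h$ ample and $2p\leq n$. On our $Y$ it predicts that $h^{17}$ is injective on $\CH^2(Y)$. The first power of $h$ is all we need.

\begin{corollary}\label{cor}
If $h:\CH^2(Y)\to\CH^3(Y)$ is injective, then Conjecture \ref{GFC} holds in genus $g$. In particular, the hard Lefschetz conjecture for codimension two cycles implies Conjecture \ref{GFC} in every genus.
\end{corollary}

We do not prove this injectivity, so Conjecture \ref{GFC} itself is not settled here. Theorem \ref{main} and the two theorems below are unconditional.

Part (2) depends on the variation of the fibers: it is false for $S\times\PP^{19}\to\PP^{19}$. For a general K3 fibration, the Hodge class $\lambda$ takes the place of $h$. Recall that $\lambda$ is ample on the Baily--Borel compactification $\cF_g^*$ of the moduli space.

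\begin{theorem}\label{general}
Let $f:Y\to B$ be a morphism of smooth projective varieties whose generic fiber is a polarized K3 surface of genus $g\geq 2$. Assume that the period map $B\dashrightarrow\cF_g^*$ is a morphism, and let $\lambda_B$ be the pullback of $\lambda$. Then for every $z\in T(Y)$ there is $y\in T(B)$ such that
$$f^*\lambda_B\cdot(z-f^*y)=0\quad\text{in }\CH^3(Y).$$
\end{theorem}

Both theorems come from a statement about divisors. Let $\pi:\scS_g\to\scF_g$ be the universal surface over the moduli stack of quasi-polarized K3 surfaces. Call a prime divisor of $\scS_g$ \emph{ruled} if its intersection with each fiber lies in a finite union of rational curves.

\begin{theorem}\label{ruled}
For every $g\geq2$, the class $\pi^*\lambda\in\CH^1(\scS_g)$ is a linear combination of ruled divisors.
\end{theorem}

Here is the idea. Averaging the rational curves of class $kH$, where $H$ is the quasi-polarization, gives a divisor class $\cL_k$ on $\scS_g$. These classes were introduced by Pandharipande and Yin \cite{PY}. The difference $\cL_k-k\cL_1$ comes from the base, and their WDVV relation writes it in terms of Noether--Lefschetz divisors weighted by Yau--Zaslow numbers. In this sum the exponential factors cancel, and the remaining powers produce the harmonic series. As a result, the class has degree at least a constant times $k\log k$, while modulo $\lambda$ it is $O(k)$. This forces $\lambda$ into the span of the $\cL_k$. We then obtain an ample class supported on points of Beauville--Voisin type, and the argument of Bloch and Srinivas \cite{BS} applies to each component of its support.

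The estimates for Noether--Lefschetz divisors are those used by Bruinier and M\"oller \cite{BM} to study the cone they span. The idea of combining \cite{BS} with \cite{BL} is due to Lu \cite{Lu2}, who applies it to the whole universal surface. A relation obtained from virtual classes, with a coefficient shown to be nonzero by positivity, also underlies the preprint \cite{OAI} on Bloch's conjecture. We use none of its results.

\subsection*{Organization of the paper}
Section \ref{S2} collects facts on Noether--Lefschetz divisors and on $T(Y)$. The classes $\cL_k$ are computed in Section \ref{S3} and estimated in Section \ref{S4}, where Theorem \ref{ruled} is proved. Section \ref{S5} treats K3 fibrations and proves Theorem \ref{general}. Section \ref{S6} proves Theorem \ref{main}.

\section{Preliminary: Noether--Lefschetz divisors and codimension two cycles}\label{S2}

Put $d=g-1$. Constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $d$ and on the seminorm chosen below.

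\subsection{Noether--Lefschetz divisors}
Fix a primitive vector $H$ of square $2d$ in the K3 lattice $\Lambda$, and put $\Lambda_g=H^\perp$. Let $\rD$ be a component of the period domain of $\Lambda_g$, and let $\Gamma_g$ be the group of isometries of $\Lambda$ that fix $H$ and preserve $\rD$. The coarse space of $\scF_g$ is $\cF_g=\Gamma_g\backslash\rD$. We use the same symbol for a divisor class on $\cF_g$ and for its pullback to $\scF_g$.

For $\beta\in\Lambda$ set
$$m(\beta)=\beta\cdot H,\qquad v(\beta)=\beta-\frac{m(\beta)}{2d}H\in\Lambda_g^\vee,\qquad n(\beta)=-\frac{v(\beta)^2}{2}=\frac{m(\beta)^2}{4d}-\frac{\beta^2}{2}.$$
We call $(m(\beta),n(\beta))$ the \emph{type} of $\beta$. For a $\Gamma_g$-orbit $O$ of type $(m,n)$ with $n>0$, let $Z(O)$ be the $\QQ$-divisor on $\cF_g$ whose pullback to $\rD$ is $\sum_{\beta\in O}\beta^\perp$. Let $Z_{m,n}$ be the sum of the $Z(O)$ over the orbits of type $(m,n)$. For fixed $m$, the map $\beta\mapsto v(\beta)$ is an equivariant bijection onto the coset $m\in\ZZ/2d\cong\Lambda_g^\vee/\Lambda_g$. Thus $Z_{m,n}$ is the usual Heegner divisor, and it depends on $m$ only modulo $2d$.

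\begin{theorem}[Borcherds \cite{Bo}, McGraw \cite{McG}; see also {\cite[\S4]{MP}}]\label{modular}
The series
$$-\lambda\,\mathbf e_0+\sum_{m\in\ZZ/2d}\ \sum_{n>0}Z_{m,n}\,q^n\,\mathbf e_m$$
is a modular form of weight $21/2$ for the Weil representation, with coefficients in $\CH^1(\cF_g)$.
\end{theorem}

In particular, $\lambda$ and the $Z_{m,n}$ span a finite-dimensional subspace $P\subseteq\CH^1(\cF_g)\otimes\RR$. Choose a seminorm $\|\cdot\|$ on $P$ whose kernel is $\RR\lambda$. For a divisor $D$ on $\cF_g$, let $\deg D$ be the intersection number of its closure in $\cF_g^*$ with $\lambda^{18}$. The boundary has codimension at least two, so this depends only on the class of $D$. It is positive on $\lambda$ and nonnegative on effective divisors.

\begin{lemma}[cf.\ \cite{BM}]\label{NL}
Let $n>0$ and $n\in m^2/4d+\ZZ$.
\begin{enumerate}
\item If $n$ is sufficiently large, then $\deg Z_{m,n}\gg n^{19/2}$.
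\item The classes $Z(O)$ lie in $P$, and $\sum_O\|Z(O)\|\ll n^{21/4}$, the sum being over the orbits of type $(m,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\deg$ to the series in Theorem \ref{modular}. The result is $-\deg\lambda$ times the Eisenstein series with constant term $\mathbf e_0$, plus a cusp form. Since $\Lambda_g$ splits two hyperbolic planes, the nonconstant Eisenstein coefficients are negative and of size $\gg n^{19/2}$ by \cite[\S3]{BM}. The coefficients of a cusp form are $O(n^{21/4})$. This proves (1).

Modulo $\lambda$ the series is cuspidal, so $\|Z_{m,n}\|\ll n^{21/4}$. Let $Z'_{m,n}$ be the part of $Z_{m,n}$ given by vectors that are primitive in $\Lambda_g^\vee$. M\"obius inversion gives
$$Z'_{m,n}=\sum_{j\geq1}\mu(j)\sum_{m'\in\ZZ/2d,\ jm'=m}Z_{m',n/j^2}.$$
Hence $Z'_{m,n}\in P$ and $\|Z'_{m,n}\|\ll\sum_j(n/j^2)^{21/4}\ll n^{21/4}$. By Eichler's criterion \cite[Lemma 3.5]{GHS2}, the orbit of a primitive vector of $\Lambda_g^\vee$ is determined by its square and its coset. So the orbits of type $(m,n)$ correspond to distinct pairs $(j,m')$ with $jm'=m$ in $\ZZ/2d$, and their divisors are the $Z'_{m',n/j^2}$. Summing over $j$ once more gives (2).
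\end{proof}

\subsection{The kernel of the DB-cycle class map}
On smooth projective varieties, $\cl_\DB$ commutes with the action of correspondences and is injective on divisor classes \cite{EV}. We use the following form of the Bloch--Srinivas argument.

\begin{lemma}\label{BSlemma}
Let $W$ and $Y$ be smooth connected projective varieties, and let $\Gamma\in\CH_{\dim W}(W\times Y)$. Then $\Gamma^*T(Y)\subseteq T(W)$. If $\Gamma_*[w]=0$ in $\CH_0(Y)$ for general $w\in W$, then $\Gamma^*T(Y)=0$.
\end{lemma}

\begin{proof}
The first claim is the compatibility just recalled. Under the second hypothesis, $\Gamma$ is supported on $D\times Y$ for a divisor $D\subset W$, by \cite{BS}. Let $i:\widetilde D\to W$ be a resolution of $D$, and lift $\Gamma$ to a class $\widetilde\Gamma$ on $\widetilde D\times Y$. For $z\in T(Y)$, the class $\widetilde\Gamma^*z\in\CH^1(\widetilde D)$ has zero DB-class and therefore vanishes. Thus $\Gamma^*z=i_*\widetilde\Gamma^*z=0$.
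\end{proof}

\section{Rational curves on the universal K3 surface}\label{S3}

\subsection{The divisors $\cL_k$}
Define integers $a(\ell)$ by
$$\sum_{\ell}a(\ell)q^\ell=q^{-1}\prod_{i\geq1}(1-q^i)^{-24}=q^{-1}+24+324q+\cdots,$$
and for $0\neq\beta\in\Lambda$ put
\begin{equation}\label{YZ}
N(\beta)=\sum_{j\mid\beta}j^{-3}\,a\Big(\frac{\beta^2}{2j^2}\Big)\geq0.
\end{equation}
By the Yau--Zaslow formula, proved for all divisibilities in \cite{KMPS}, this is the reduced genus zero Gromov--Witten invariant of an effective class $\beta$.

Let $\MM_{0,r}(\pi,kH)$ be the stack of $r$-pointed genus zero stable maps of class $kH$ to the fibers of $\pi$. It is proper over $\scF_g$ and carries a reduced virtual class of relative dimension $r$. Following \cite{PY}, we use the evaluation map $\epsilon$ to define
$$\cL_k=\frac1{N(kH)}\,\epsilon_*[\MM_{0,1}(\pi,kH)]^\red\in\CH^1(\scS_g).$$
A K3 surface is not uniruled, so the image of $\epsilon$ meets each fiber in a finite union of rational curves. Hence $\cL_k$ is a linear combination of ruled divisors. It restricts to $kH$ on every fiber, and therefore
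\begin{equation}\label{Dk}
\cL_k=k\cL_1+\pi^*D_k\qquad\text{for some }D_k\in\CH^1(\scF_g).
\end{equation}

\subsection{The WDVV relation}
Let $\beta$ have type $(m,n)$ with $n>0$ and $0\leq m\leq2dk$, and put $\beta'=kH-\beta$. Then $\beta'$ has type $(2dk-m,n)$, and
\begin{equation}\label{product}
\beta\cdot\beta'=\frac{m(2dk-m)}{2d}+2n>0.
\end{equation}
To the orbit $O$ of $\beta$ we attach the weight
$$w_k(O)=\eta\,\frac{N(\beta)N(\beta')}{N(kH)}\,(\beta\cdot\beta')\,n\ \geq0,$$
where $\eta=\frac12$ if $m\in\{0,2dk\}$ and $\eta=1$ otherwise. A class with $N(\beta)\neq0$ is a multiple $j\beta_0$ with $\beta_0^2\geq-2$, and $j$ divides $m$. Consequently
\begin{equation}\label{range}
m\geq1\ \text{ and }\ N(\beta)\neq0\quad\Longrightarrow\quad n\leq2m^2.
\end{equation}
Applying this to $\beta$ or to $\beta'$, we see that the following sum is finite:
$$\Theta_k=\sum_Ow_k(O)\,Z(O).$$

\begin{proposition}\label{formula}
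For every $k\geq 1$ we have
\begin{equation}\label{kappa}
\pi_*\big(\cL_k\,c_2(\cT_\pi)\big)-\frac{1}{2dk^2}\,\pi_*(\cL_k^3)=\Theta_k
\end{equation}
in $\CH^1(\scF_g)$. Consequently $21D_k=\Theta_k-k\Theta_1$.
\end{proposition}

\begin{proof}
We contract the relation of \cite[Theorem 2]{PY}. Write $L=kH$ and $\cL=\cL_k$. On the fourth fiber power $\scS_g^4$, subscripts in parentheses indicate factors, and $\Delta_{(ij)}$ is a relative diagonal.

Pull back a boundary point $(ij|rs)$ of $\MM_{0,4}$ to $[\MM_{0,4}(\pi,L)]^\red$ and push it forward to $\scS_g^4$. By the splitting formula for the reduced class, given in the proof of that theorem, the result is a sum of terms of three kinds.
\begin{itemize}
\item[(a)] One of the two sides of the curve is contracted. If it carries the points $i,j$, the term is the evaluation of $[\MM_{0,3}(\pi,L)]^\red$ on the factors $i,r,s$, multiplied by $\Delta_{(ij)}$.
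\item[(b)] The sides have effective classes $\beta,\beta'$ that are not proportional to $H$. The term is pushed forward from the divisor on which $\beta$ is algebraic, and both sides carry the reduced class. Its cohomology class on a fiber over that divisor is
$$N(\beta)N(\beta')(\beta\cdot\beta')\,\beta_{(i)}\beta_{(j)}\beta'_{(r)}\beta'_{(s)}.$$
\item[(c)] The classes $\beta,\beta'$ are positive multiples of $H$. The term is $-\lambda$ times a class given on fibers by the expression in (b).
\end{itemize}
Multiply these terms by $\Delta_{(12)}\Delta_{(34)}$ and push them forward to $\CH^1(\scF_g)$. For dimension reasons, only the fiberwise cohomology classes matter in (b) and (c).

To evaluate (a), let $\phi:\mathsf M=\MM_{0,0}(\pi,L)\to\scF_g$ be the structure map. The image cycle of the universal stable map is a relative Cartier divisor on $\mathsf M\times_{\scF_g}\scS_g$. Its class is $\cL+\delta$ for some $\delta\in\Pic(\mathsf M)_\QQ$, and the definition of $\cL$ says that $\phi_*(\delta\cap[\mathsf M]^\red)=0$. The evaluation of $[\MM_{0,3}(\pi,L)]^\red$ is obtained by pushing forward $\prod_{i=1}^3(\cL_{(i)}+\delta)$ against $[\mathsf M]^\red$. It therefore equals $N(L)\cL_{(1)}\cL_{(2)}\cL_{(3)}$, up to multiples of classes of codimension at least two on $\scF_g$. These do not contribute to $\CH^1(\scF_g)$.

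By the self-intersection formula for the diagonal, the terms (a) contribute
$$2N(L)\,L^2\,\pi_*(\cL\,c_2(\cT_\pi))\ \text{ for }(12|34),\qquad 2N(L)\,\pi_*(\cL^3)\ \text{ for }(13|24).$$
The product of the four divisor classes in (b) or (c) contributes $\beta^2\beta'^2$ for $(12|34)$ and $(\beta\cdot\beta')^2$ for $(13|24)$. Now
$$(\beta\cdot\beta')^2-\beta^2\beta'^2=(\beta\cdot L)^2-\beta^2L^2=2\,n(\beta)\,L^2 .$$
Since the two boundary points are linearly equivalent, we may equate their contributions. The terms (c) cancel, and division by $2N(L)L^2$ gives \eqref{kappa}.

The factor $\eta$ accounts for effectivity. If $m(\beta)>0$ and $N(\beta)\ne0$, then $\beta$ is effective wherever it is algebraic. If $m(\beta)=0$ and $N(\beta)\neq0$, then $\beta$ is a multiple of a root. In that case exactly one of $\pm\beta$ is effective, and the reflection in the root exchanges the two. The same applies to $\beta'$.

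Finally, substitute \eqref{Dk} into \eqref{kappa}. The left side becomes $k\Theta_1+24D_k-3D_k$.
\end{proof}

\begin{example}
The following check is not needed later. Take $d=k=1$ and the family of double planes branched along a general divisor of bidegree $(2,6)$ in $\PP^1\times\PP^2$. Degrees are computed on a simultaneous resolution after base change and divided by the degree of the base change. Then $\lambda$, $Z_{0,1}$, $Z_{1,1/4}$ and $Z_{1,5/4}$ have degrees $1$, $150$, $0$ and $1248$ by \cite{MP}. So $\Theta_1$ has degree
$$\tfrac1{324}\big(48\cdot150+\tfrac{15}4\cdot1248\big)=\tfrac{110}3.$$
Let $\xi$ be the hyperplane class of $\PP^2$. Adjunction gives $\xi\cdot c_2(\cT_\pi)=18$, and $\xi^3=0$. The rational curves of class $H$ lie over the $324$ bitangents of the branch sextic. In a pencil of sextics, $144$ bitangents pass through a general point. Hence $\cL_1-\xi$ is pulled back from a divisor of degree $288/324$. The left side of \eqref{kappa} thus has degree $18+21\cdot\frac{288}{324}=\frac{110}3$, as required.
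\end{example}

\section{The growth of the classes $\Theta_k$}\label{S4}

\subsection{Yau--Zaslow numbers}
The sequence $a(\ell)$ is nondecreasing, and by \cite{RZ}
\begin{equation}\label{HR}
a(\ell)\asymp\ell^{-27/4}e^{4\pi\sqrt\ell}\qquad(\ell\geq1).
\end{equation}
Put $c=2\pi/\sqrt d$ and $\varepsilon=c/8$.

\begin{lemma}\label{Nbound}
Let $\beta$ have type $(m,n)$ with $m\geq1$ and $n\geq0$.
\begin{enumerate}
\item $N(\beta)\ll m^{-27/2}e^{cm-\varepsilon n/m}$.
\item If $m\geq8d$ and $n\leq m$, then $N(\beta)\gg m^{-27/2}e^{cm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=m/(2\sqrt d)$ and $\ell=\beta^2/2=x^2-n$, so that $4\pi x=cm$.

Suppose first that $n\leq x^2/2$. Then $\ell$ is a positive integer, and \eqref{YZ} gives $a(\ell)\leq N(\beta)\leq\zeta(3)a(\ell)$. Thus $N(\beta)\asymp m^{-27/2}e^{4\pi\sqrt\ell}$. The inequalities
$$x-\frac nx\leq\sqrt\ell\leq x-\frac n{2x}$$
give (1) in this range. They also give (2), whose hypotheses imply $n\leq x^2/2$ and $n/x\leq2\sqrt d$.

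If $n>x^2/2$, then $N(\beta)\ll e^{cm/\sqrt2}$ by \eqref{YZ} and \eqref{HR}. By \eqref{range} we may assume $n\leq 2m^2$, so that $cm-\varepsilon n/m\geq3cm/4$. Since $3/4>1/\sqrt2$, this proves (1).
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{growth}
As $k\to\infty$, we have $\|\Theta_k\|\ll k$ and $\deg\Theta_k\gg k\log k$.
\end{proposition}

\begin{proof}
Put $K=2dk$. Lemma \ref{Nbound} gives $N(kH)\asymp K^{-27/2}e^{cK}$. The involution $\beta\mapsto\beta'$ preserves both $w_k(O)$ and $Z(O)$. So it suffices to consider orbits of type $(m,n)$ with $m\leq K/2$.

For $1\leq m\leq K/2$, Lemma \ref{Nbound}(1) gives $N(\beta')/N(kH)\ll e^{-cm}$. If $N(\beta)\ne0$, then $\beta\cdot\beta'\ll Km$ by \eqref{product} and \eqref{range}. Hence
$$w_k(O)\ll K\,m^{-25/2}\,n\,e^{-\varepsilon n/m}.$$
For fixed $m$, the index $n$ runs through one coset of $\ZZ$. By Lemma \ref{NL}(2), these orbits contribute to $\|\Theta_k\|$ at most a constant times
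$$K\sum_{m\geq1}m^{-25/2}\sum_{n}n^{25/4}e^{-\varepsilon n/m}\ \ll\ K\sum_{m\geq1}m^{-25/2+29/4}\ \ll\ K.$$

For $m=0$, only the classes $\beta=j\beta_0$ with $\beta_0$ a root and $j\geq1$ contribute. Here $N(\beta)=j^{-3}$, $n=j^2$ and $\beta\cdot\beta'=2j^2$. Lemma \ref{Nbound}(1) for $\beta'$ gives $w_k(O)\ll je^{-\varepsilon j^2/K}$. There are finitely many orbits of roots, and $Z(O)$ does not depend on $j$. The contribution is therefore $\ll\sum_jje^{-\varepsilon j^2/K}\ll K$. This proves the first estimate.

Every term of $\deg\Theta_k$ is nonnegative. Keep only those with $m_0\leq m\leq K/2$ and $m/2\leq n\leq m$, where $m_0\geq 8d$ is a large constant. Lemma \ref{Nbound}(2) applies to both $\beta$ and $\beta'$, and $\beta\cdot\beta'\gg Km$. Hence
$$w_k(O)\gg m^{-27/2}\cdot Km\cdot m=K\,m^{-23/2}.$$
For each $m$ there are $\gg m$ values of $n$, and $\deg Z_{m,n}\gg m^{19/2}$ for each of them by Lemma \ref{NL}(1). It follows that
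$$\deg\Theta_k\gg K\sum_{m_0\leq m\leq K/2}m^{-23/2+1+19/2}=K\sum_{m_0\leq m\leq K/2}\frac1m\gg K\log K.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ruled}]
Let $P'\subseteq P$ be the real span of the classes $\Theta_k-k\Theta_1$. Suppose that $\lambda\notin P'$. Then $\|\cdot\|$ is a norm on the finite-dimensional space $P'$, so $|\deg D|\ll\|D\|$ for $D\in P'$. Taking $D=\Theta_k-k\Theta_1$ contradicts Proposition \ref{growth}.

Thus $\lambda\in P'$. All these classes are rational, so $\lambda$ is a rational combination of finitely many of them. By Proposition \ref{formula} and \eqref{Dk}, $\pi^*\lambda$ is a rational combination of finitely many $\cL_k$.
\end{proof}

\section{Cycles on K3 fibrations}\label{S5}

\subsection{A projective model}\label{model}
Let $\Gamma\subseteq\Gamma_g$ be a torsion-free congruence subgroup, and put $M=\Gamma\backslash\rD$. This smooth quasi-projective variety carries the universal family
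$$p:\cX\to M$$
of polarized K3 surfaces with ADE singularities and level structure. Locally on $M$, it is obtained from a marked quasi-polarized family by contracting the curves orthogonal to $H$. These contractions glue by the global Torelli theorem; see \cite[Chapters 5 and 6]{Huy}. The map $p$ is flat and projective with integral fibers, and $\cX$ is normal.

By Theorem \ref{ruled}, some power of the pulled-back Hodge bundle on $\scS_g$ has a rational section that is invertible outside a finite union of ruled divisors. We may take this union to be nonempty. Ruled divisors dominate the base, so the union determines a divisor $R\subset\cX$. Define
$$\cX^\circ=\{x\in\cX\setminus R:\ p\text{ is smooth at }x\}.$$
The local description of $p$ gives two properties.
\begin{itemize}
\item[(P1)] The classes $p^*\lambda$ and $R$ vanish in $\CH^1(\cX^\circ)$.
\item[(P2)] If $x\in\cX\setminus\cX^\circ$, then every point above $x$ in the minimal resolution of its fiber lies on a rational curve.
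\end{itemize}
The generic fiber of $p$ has Picard number one, and all fibers are integral. So $R$ is $\QQ$-linearly equivalent to a positive multiple of the polarization plus a divisor from $M$. In particular, it is $\QQ$-Cartier and $p$-ample.

Resolve the Baily--Borel compactification of $M$ by blowing up an ideal cosupported on the boundary. This gives a smooth projective variety $\overline M\supset M$ with an ample class whose restriction to $M$ is a multiple of $\lambda$. For $r\gg0$, a multiple of $R+rp^*\lambda$ embeds $\cX$ in a projective space $\PP$. Let $\overline\cX$ be the closure of $\cX$ in $\PP\times\overline M$. Its restriction over $M$ is $\cX$, and it has an ample class whose restriction to $\cX$ is a combination of $R$ and $p^*\lambda$.

Finally, let $Y_g\to\overline\cX$ be a resolution obtained by blowing up an ideal cosupported on the singular locus. It is an isomorphism over $\cX^\circ$. Subtract the exceptional divisor from a large multiple of the pulled-back ample class. By (P1), we obtain
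\begin{equation}\label{ample}
\text{an ample class }h\in\CH^1(Y_g)\text{ with }h|_{\cX^\circ}=0.
\end{equation}

\subsection{The Beauville--Voisin correspondence}

\begin{definition}
A \emph{framed K3 fibration} is a morphism $f:Y\to B$ of smooth connected projective varieties, together with compatible morphisms $Y\to\overline\cX$ and $B\to\overline M$. We require that, over some dense open subset $U\subseteq B$ mapping into $M$, they identify $f$ with a pullback of $p$ having smooth fibers. We write $Y^\circ$ for the preimage of $\cX^\circ$.
\end{definition}

The basic example is $Y_g\to\overline M$. Given a framed fibration, the preimage of $R$ meets every fiber over $U$. So there are a smooth connected projective variety $\Sigma$ and a map $\sigma:\Sigma\to Y$, with image in the closure of that preimage, such that $f\sigma$ is generically finite and surjective. Let $e$ be its degree, and put
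$$\mathbf s=\frac1e\,(f\sigma,\sigma)_*[\Sigma]\in\CH_{\dim B}(B\times Y).$$
For general $b\in B$, the class $\mathbf s_*[b]$ is the image of the Beauville--Voisin class of the fiber $Y_b$.

\begin{lemma}\label{special}
If $y\in Y\setminus Y^\circ$, then $[y]=\mathbf s_*[f(y)]$ in $\CH_0(Y)$.
\end{lemma}

\begin{proof}
Shrink $U$ so that $f\sigma$ is finite \'etale over it. Choose a smooth pointed curve $(C,0)$ and a map $\gamma_0:C\to Y$ with $\gamma_0(0)=y$ and $f\gamma_0(C\setminus\{0\})\subseteq U$. After a finite base change and shrinking, the pullback of $\Sigma$ to $C\setminus\{0\}$ splits into $e$ sections. They extend to maps $\gamma_1,\dots,\gamma_e:C\to Y$ lifting $f\gamma_0$. The equality
$$\mathbf s_*[f\gamma_0(t)]=\frac1e\sum_{i=1}^e[\gamma_i(t)]$$
holds for $t\neq0$, and hence for $t=0$ by specialization. It remains to show that $\gamma_0(0),\dots,\gamma_e(0)$ are rationally equivalent in $Y$.

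Restrict the pulled-back family of K3 surfaces to a small punctured disc around $0$. We extend it to a complex manifold $\cK$ over the disc, distinguishing two cases.
\begin{itemize}
\item[(i)] If $0$ maps into $M$, let $\cK$ be a simultaneous minimal resolution of the pullback of $\cX$. Its central fiber $\cK_0$ is a projective K3 surface.
\item[(ii)] If $0$ maps into $\overline M\setminus M$, the monodromy is infinite. After a further base change, let $\cK$ be a Kulikov model \cite{Ku,PP}. Then $\cK_0$ is either a connected union of rational surfaces, or a chain with rational ends and elliptic ruled interior components, on which the double curves are sections. In both situations any two points of $\cK_0$ are joined by a chain of rational curves.
\end{itemize}
Resolve the meromorphic map $\cK\dashrightarrow Y$ by a sequence $W\to\cK$ of blow-ups with smooth centers in the central fiber. The maps $\gamma_i$ lift to sections of $W$. Let $w_i\in W_0$ be their values at $0$, so that $w_i$ maps to $\gamma_i(0)$.

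For a blow-up with smooth center, the fibers are projective spaces and every map from $\PP^1$ to the target lifts. By induction, two points of $W_0$ are joined by a chain of rational curves whenever their images in $\cK_0$ are equal or are joined by such a chain. This settles case (ii).

In case (i), the images of all the $w_i$ in $\cX$ lie outside $\cX^\circ$. By (P2), their images in $\cK_0$ lie on rational curves, and so they are rationally equivalent by \cite{BV}. Let $S'$ be a resolution of the strict transform of $\cK_0$ in $W$. Choose $w_i'\in S'$ with the same image in $\cK_0$ as $w_i$. By the preceding paragraph, $w_i$ and $w_i'$ have the same class in $\CH_0(Y)$. Since $\CH_0(S')\cong\CH_0(\cK_0)$, the points $w_i'$ are rationally equivalent to each other.
\end{proof}

\begin{proposition}\label{kill}
Let $f:Y\to B$ be a framed K3 fibration, and let $E\in\CH^1(Y)$ vanish on $Y^\circ$.
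\begin{enumerate}
\item For every $z\in T(Y)$, we have $\mathbf s^*z\in T(B)$ and $E\cdot(z-f^*\mathbf s^*z)=0$.
\item For every $\zeta\in E\cdot\CH_1(Y)$, we have $\zeta=\mathbf s_*f_*\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the localization sequence, we may assume that $E$ is a prime divisor in $Y\setminus Y^\circ$. Let $j:\widetilde E\to Y$ be a resolution of $E$, and write $\Gamma_j$ and $\Gamma_{fj}$ for graphs. By Lemma \ref{special}, the correspondence $\Gamma_j-\mathbf s\circ\Gamma_{fj}$ sends every point of $\widetilde E$ to zero. Lemma \ref{BSlemma} gives $\mathbf s^*z\in T(B)$ and $j^*(z-f^*\mathbf s^*z)=0$. Applying $j_*$ proves (1). In (2), the zero-cycle $\zeta$ is supported on $E$, so Lemma \ref{special} applies directly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Over a finite extension of $\CC(B)$, the generic fiber of $f$ is a pullback of $p$. By resolution of singularities, there is thus a framed K3 fibration $f':Y'\to B'$ with generically finite maps $u:Y'\to Y$ and $u_B:B'\to B$, forming with $f$ a square that is cartesian over a dense open subset of $B$. Let $r$ be the common degree of $u$ and $u_B$.

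By (P1), the class $u^*f^*\lambda_B$ vanishes on $Y'^\circ$. Proposition \ref{kill} gives $y'\in T(B')$ with $u^*f^*\lambda_B\cdot(u^*z-f'^*y')=0$. Pushing forward, we get
$$f^*\lambda_B\cdot(rz-u_*f'^*y')=0.$$
The correspondences $f'_*u^*$ and $u_B^*f_*$ agree on a general point of $Y$. Hence $u_*f'^*y'=f^*u_{B*}y'$ by Lemma \ref{BSlemma}, and we can take $y=\frac1ru_{B*}y'$.
\end{proof}

\section{The Chow group of the universal K3 surface}\label{S6}

\subsection{Extension of cycles}
We need two results on the cohomology of the universal surface. Let $g\geq3$.

\begin{theorem}\label{input}
Let $\alpha\in\CH^2(\scS_g^\circ)$. There are $t\in\QQ$ and a dense open subset $V\subseteq\scF_g^\circ$ such that, with $\scS_V=\pi^{-1}(V)$:
\begin{enumerate}
\item the class of $\alpha-tc_2(\cT_\pi)$ in $\rH^4(\scS_V,\QQ)$ is zero;
\item $\mathrm{Gr}^W_3\rH^3(\scS_V,\QQ)=0$.
\end{enumerate}
\end{theorem}

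Part (1) is \cite[Theorem 1.2.1]{BL}. Part (2) holds for every $V$. It is deduced in \cite[Lemma 3.1]{Lu2} from the vanishing theorems of \cite{BL}. The next argument also appears in \cite[\S2]{Lu2}.

\begin{lemma}\label{extend}
Let $\overline\scS$ be a smooth projective compactification of $\scS_V$ with simple normal crossings boundary $\bigcup E_i$. Then $(\alpha-tc_2(\cT_\pi))|_{\scS_V}$ extends to a class in $T(\overline\scS)$.
\end{lemma}

\begin{proof}
Take any extension. By Theorem \ref{input}(1) and mixed Hodge theory, its cohomology class lies in the Gysin image of $\bigoplus\rH^2(E_i,\QQ)$. Polarizable Hodge structures are semisimple, so it is the image of a Hodge class, which is a divisor class by the Lefschetz $(1,1)$ theorem. Subtracting the corresponding boundary cycle makes the extension homologically trivial.

By Theorem \ref{input}(2), the Gysin map $\bigoplus\rH^1(E_i,\QQ)\to\rH^3(\overline\scS,\QQ)$ is onto. Hence $\bigoplus\Pic^0(E_i)$ maps onto the intermediate Jacobian of $\rH^3(\overline\scS)$. Subtracting a second boundary cycle therefore makes the Abel--Jacobi invariant zero.
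\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:Y\to B$ be the framed fibration $Y_g\to\overline M$ of \S\ref{model}, and let $h$ be the ample class \eqref{ample}. Proposition \ref{kill} applies with $E=h$. Its second part gives (3).

For $z\in T(Y)$, write
$$z=(z-f^*\mathbf s^*z)+f^*\mathbf s^*z.$$
By Proposition \ref{kill}(1), the first summand is killed by $h$ and the second lies in $f^*T(B)$. Conversely, $f^*T(B)\subseteq T(Y)$. Since $\dim Y=21$, the hard Lefschetz theorem shows that $h$ is injective on $\rH^4(Y,\QQ)$. It also gives an injection of polarizable Hodge structures $\rH^3(Y,\QQ)\to\rH^5(Y,\QQ)(1)$, which splits. So $h$ is injective on $\rH^4_\DB(Y,\QQ(2))$, and every class in $\CH^2(Y)$ killed by $h$ lies in $T(Y)$. This proves (2).

Now let $\alpha\in\CH^2(\scS_g^\circ)$, and let $z_0\in T(\overline\scS)$ be the extension given by Lemma \ref{extend}. Pull it back by the closure of the graph of the natural rational map $Y\dashrightarrow\overline\scS$. We obtain $z_1\in T(Y)$ which agrees with $\alpha-tc_2(\cT_\pi)$ on the generic fiber of $f$. Classes in $f^*\CH^2(B)$ vanish on that fiber. Hence $z=z_1-f^*\mathbf s^*z_1$ has the same restriction, and $h\cdot z=0$. This proves (1).
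\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $h$ is injective on $\CH^2(Y)$, the class $z$ of Theorem \ref{main}(1) is zero. Thus $\alpha-tc_2(\cT_\pi)$ vanishes on the generic fiber of $\pi$ after a finite extension of the ground field. Pushing forward along this extension shows that it vanishes on the generic fiber itself.
\end{proof}

\end{document}
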